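# A short proof that faithful product systems have nondegenerate representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide proved that every faithful product system of correspondences over a C\*-algebra has a faithful nondegenerate representation, which can be chosen continuous if the product system is continuous. We give a short proof from the definitions. The representation is a direct sum of inductive limits of Fock representations. Their connecting maps are right multiplications by vectors $y_1,y_2,\dots$, chosen so that the norms $\|by_1\cdots y_n\|$ stay away from zero. The Hirshberg–Skeide theorem for a single correspondence, on which the earlier proof depends, is not used and follows from the same argument.

## 1. The theorem

Let $B$ be a C\*-algebra. A *correspondence* over $B$ is a right Hilbert $B$-module with a nondegenerate left action of $B$ by adjointable operators. It is *faithful* if this action is injective. Inner products are linear in the second variable.

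A *product system* is a family $E=(E_t)_{t\ge0}$ of correspondences over $B$ with an associative multiplication that induces bimodule unitaries $E_s\otimes_BE_t\to E_{s+t}$. Here $E_0=B$, and multiplication by $E_0$ is given by the module actions. Thus, for $x,x'\in E_s$ and $y,y'\in E_t$,

$$
\langle xy,x'y'\rangle=\langle y,\langle x,x'\rangle y'\rangle,
\qquad
\overline{\operatorname{span}}\,E_sE_t=E_{s+t}. \tag{1}
$$

In particular $\langle xy,xy\rangle\le\|x\|^2\langle y,y\rangle$. The system is *faithful* if every $E_t$ is faithful.

Suppose we are also given inner product preserving embeddings $i_t$ of the $E_t$ into one Hilbert $B$-module. A section $t\mapsto x(t)\in E_t$ is *continuous* if $t\mapsto i_tx(t)$ is norm continuous. As in [S11], the product system is *continuous* if:

- **(C1)** every element of every $E_t$ is the value at $t$ of a continuous section;
- **(C2)** for continuous sections $x,y$, the map $(s,t)\mapsto i_{s+t}(x(s)y(t))$ is continuous.

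A *representation* of $E$ on a Hilbert space $H$ is a family of linear maps $\eta_t:E_t\to\mathcal B(H)$ such that

$$
\eta_s(x)\eta_t(y)=\eta_{s+t}(xy),
\qquad
\eta_s(x)^*\eta_s(x')=\eta_0(\langle x,x'\rangle). \tag{2}
$$

It is *faithful* if $\eta_0$, and hence every $\eta_t$, is injective. It is *nondegenerate* if $\overline{\operatorname{span}}\,\eta_t(E_t)H=H$ for all $t\ge 0$. It is *continuous* if $t\mapsto\eta_t(x(t))$ is strongly continuous for every continuous section $x$.

**Theorem** (Skeide [S11]). *Every faithful product system over a C\*-algebra $B$ has a faithful nondegenerate representation on a Hilbert space. If the product system is continuous, the representation can be chosen continuous.*

There is no assumption of unitality, fullness or separability.

## 2. Earlier proofs and what is new

For measurable product systems of Hilbert spaces, the existence of nondegenerate representations is due to Arveson [A90]. Liebscher [L] gave another proof, and short proofs were found by Skeide [S06] and Arveson [A06]. Murugan and Sundar [MS] and Sundar [Su] treated other semigroups, still with Hilbert spaces as fibres.

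For general $B$, the simplest proof I know of is the original one in [S11]. The later von Neumann version in [S16, Appendix B] follows a similar plan. The proof in [S11] has two stages.

1. It quotes the theorem that a single faithful correspondence has a faithful nondegenerate representation. Hirshberg [H] proved this for full correspondences, using decreasing weights and a Baire category argument in an inverse limit of state spaces. Skeide [S09, Theorem 8.3] proved the general case by passing to von Neumann correspondences. This supplies a faithful representation of $B$ on a Hilbert space $G$ and a $B$-linear isometry $\zeta':G\to E_1\otimes_BG$.

2. It adapts the construction of [A06] to piecewise continuous sections of the field $(E_t\otimes_BG)_t$ that are eventually stable under $\zeta'$. This takes five propositions and a corollary. For the proofs of four of the propositions, the reader is referred to analogous arguments in [S07].

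**What is new is a proof that needs neither stage.** The first is replaced by the elementary lemma in Section 3. The second is replaced by an increasing union of Fock spaces, built from compactly supported continuous sections of $E$ itself. No auxiliary field of Hilbert spaces, stable sections or sections with jumps occur. Beyond basic facts on C\*-algebras and Hilbert modules, we use one ultrafilter limit of bounded numerical sequences and one finite partition of unity.

The idea is easiest to see for $B=\mathbb C$. The system acts on $L^2(E)$ by left multiplication. This *Fock representation* is degenerate, because $E_t$ produces only sections supported in $[t,\infty)$. Right multiplication by a unit vector $y\in E_1$ is an isometry that commutes with the representation and moves supports one unit to the right. In the inductive limit along this isometry, every section is identified with one supported beyond $t$. The limit is therefore nondegenerate.

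For general $B$, right multiplication by $y$ turns an inner product $a$ into $\langle y,ay\rangle$, so it need not be isometric. This is the obstruction pointed out in the introduction of [S11]. We get around it by letting both the vector $y$ and the functional used to evaluate inner products change at each step.

Several ingredients have precedents. Stabilizing by a vector of $E_1$ comes from [S06, A06], and inductive limits along a unit appear in [BS]. Compatible sequences of states are central to [H]. Generalized limits along words $y_1\cdots y_n$ are used for Hilbert space fibres in [Su, Section 3]. The partition of unity argument is standard, and a version of it appears in [S11].

## 3. A sequence of vectors and functionals

From now on $E$ is a faithful product system.

**Lemma.** *Let $0\ne b\in B$. There are $y_1,y_2,\ldots\in E_1$ and positive functionals $\varphi_0,\varphi_1,\ldots$ on $B$, of norm at most $1$, such that $\varphi_0(b^*b)>0$ and*

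$$
\varphi_{n-1}(a)=\varphi_n(\langle y_n,ay_n\rangle)
\qquad(a\in B,\ n\ge1). \tag{3}
$$

*Proof.* For $x\in E_t$ put $|x|=\langle x,x\rangle^{1/2}\in B$. By (1), $\|xy\|=\||x|y\|$ for all $y\in E_1$. The left action of $B$ on $E_1$ is an injective \*-homomorphism, hence isometric. Therefore

$$
\sup\{\|xy\|:y\in E_1,\ \|y\|\le1\}=\|x\|.
$$

Rescale $b$ so that $\|b\|>1$. We can then choose $y_1,y_2,\ldots$ successively in the unit ball of $E_1$ so that $\|by_1\cdots y_m\|>1$ for all $m$. Choose states $\omega_m$ of $B$ with

$$
\omega_m(\langle by_1\cdots y_m,\,by_1\cdots y_m\rangle)>1.
$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for $n\ge0$ put

$$
\varphi_n(a)=\lim_{m\to\mathcal U}\omega_m(\langle y_{n+1}\cdots y_m,\;a\,y_{n+1}\cdots y_m\rangle).
$$

For each $m>n$, the expression under the limit is a positive functional of $a$ of norm at most $1$. Hence so is $\varphi_n$. By construction $\varphi_0(b^*b)\ge1$. Finally, (3) follows from the identity $\langle y_nz,ay_nz\rangle=\langle z,\langle y_n,ay_n\rangle z\rangle$ with $z=y_{n+1}\cdots y_m$. ∎

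## 4. Proof of the theorem

We first treat a continuous system. Fix $0\neq b\in B$, and take $y_n$ and $\varphi_n$ from the lemma. Steps 1–4 produce a continuous nondegenerate representation with $\eta_0(b)\ne0$.

### Step 1. The representation

Let $V$ be the vector space of continuous sections with compact support in $(0,\infty)$. By (C1) and a scalar cutoff, every element of $E_r$ with $r>0$ is the value at $r$ of a member of $V$.

For $f\in V$ and $x\in E_t$, define sections $xf$ and $fx$ by

$$
(xf)(r)=x\,f(r-t),\qquad (fx)(r)=f(r-t)\,x\qquad(r>t),
$$

and by zero for all other $r$. They belong to $V$ by (C1) and (C2), and their supports lie in $t+\operatorname{supp}f$.

For $f,g\in V$ put

$$
[f,g]=\int\langle f(r),g(r)\rangle\,dr\in B.
$$

The integrand is norm continuous and compactly supported. For $x,x'\in E_t$ and $y\in E_1$, formula (1) and translation invariance give

$$
[xf,x'g]=[f,\langle x,x'\rangle g],
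\qquad
[xf,xf]\le\|x\|^2[f,f], \tag{4}
$$

$$
[fy,gy]=\langle y,[f,g]y\rangle. \tag{5}
$$

Let $H_n$ be the Hilbert space obtained from the semi-inner product $\varphi_n([f,g])$ on $V$ by dividing out null vectors and completing. Write $q_n:V\to H_n$ for the canonical map. Then

$$
\|q_nf\|^2\le\int\|f(r)\|^2\,dr. \tag{6}
$$

By (3) and (5), $q_{n-1}f\mapsto q_n(fy_n)$ extends to an isometry $H_{n-1}\to H_n$. Regard these isometries as inclusions, so that

$$
q_{n-1}f=q_n(fy_n), \tag{7}
$$

and let $H$ be the completion of $\bigcup_nH_n$. The subspaces $q_nV$ increase, and their union $D$ is dense in $H$.

For $x\in E_t$ define

$$
\eta_t(x)\,q_nf=q_n(xf).
$$

By the inequality in (4), this is well defined on each $q_nV$ and has norm at most $\|x\|$. It respects (7), because $x(fy_n)=(xf)y_n$. It therefore extends to an operator on $H$ with $\|\eta_t(x)\|\le\|x\|$. Associativity and the identity in (4) give the relations (2). So $\eta$ is a representation.

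### Step 2. The operator $\eta_0(b)$ is nonzero

Choose $f\in V$ with $f(1)=y_1$. Then

$$
\|\eta_0(b)q_1f\|^2=\int\varphi_1(\langle f(r),b^*b\,f(r)\rangle)\,dr.
$$

The integrand is continuous and nonnegative. By (3), its value at $r=1$ is $\varphi_0(b^*b)>0$. So the integral is positive.

### Step 3. Continuity

Let $x$ be a continuous section and $f\in V$. Put

$$
F(t,r)=i_r\big((x(t)f)(r)\big)\qquad(t,r\ge0).
$$

By (C2), $F$ is continuous on the open set where $r-t>0$. It vanishes on the open set where $r-t\notin\operatorname{supp}f$. These sets cover the domain, so $F$ is continuous. For $t$ in a compact set, the functions $F(t,\cdot)$ are supported in a common compact set. By (6) and uniform continuity,

$$
\|\eta_s(x(s))q_nf-\eta_t(x(t))q_nf\|^2
\le\int\|F(s,r)-F(t,r)\|^2\,dr\longrightarrow0
\qquad(s\to t).
$$

Since $D$ is dense and $\|x(t)\|$ is locally bounded, $t\mapsto\eta_t(x(t))$ is strongly continuous.

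### Step 4. Nondegeneracy

Fix $t\ge0$ and put $W=\operatorname{span}\{xg:x\in E_t,\ g\in V\}$. Then $q_nW\subset\operatorname{span}\eta_t(E_t)H$ for all $n$. The space $W$ is closed under multiplication by continuous scalar functions $\chi$, since $\chi\cdot(xg)=x\big(\chi(\cdot+t)g\big)$.

Each application of (7) moves the support of a representing section one unit to the right. Hence every vector in $D$ has the form $q_nf$ with

$$
K:=\operatorname{supp}f\subset(t,\infty).
$$

It suffices to approximate such a vector by elements of $q_nW$. Fix a bounded open set $O\subset(0,\infty)$ containing $K$, and let $\varepsilon>0$.

Let $r\in K$. By (1), $f(r)$ is at distance less than $\varepsilon$ from a finite sum $\sum_jx_jz_j$ with $x_j\in E_t$ and $z_j\in E_{r-t}$. Since $r-t>0$, there are $g_j\in V$ with $g_j(r-t)=z_j$. The section $\sum_jx_jg_j\in W$ is then at distance less than $\varepsilon$ from $f$ at $r$, and hence on a neighbourhood of $r$.

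By compactness, there are finitely many open sets $U_k\subset O$ covering $K$, and sections $h_k\in W$, such that $\|f(r)-h_k(r)\|<\varepsilon$ on $U_k$. Choose nonnegative $\chi_k\in C_c(U_k)$ whose sum is at most $1$ everywhere and equals $1$ on $K$. Then $h=\sum_k\chi_kh_k$ lies in $W$. The section

$$
f-h=\sum_k\chi_k\,(f-h_k)
$$

has norm at most $\varepsilon$ everywhere and vanishes outside $O$. By (6), $\|q_nf-q_nh\|^2\le\varepsilon^2|O|$, where $|O|$ is the Lebesgue measure of $O$. As $\varepsilon$ was arbitrary, $\eta$ is nondegenerate.

### Step 5. Faithfulness

Take the direct sum of these representations over all nonzero $b\in B$. It is faithful by Step 2 and nondegenerate by Step 4. Step 3 gives continuity on vectors with finitely many nonzero components, and the bound $\|\eta_t(x(t))\|\le\|x(t)\|$ extends it to all vectors. This proves the theorem for continuous systems.

### Systems without a continuous structure

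Let $V$ consist of the sections with finite support in $(0,\infty)$, and replace integrals by sums. The construction in Step 1 is unchanged. In Step 2, the sum is positive because its term at $r=1$ is positive. Step 3 is omitted.

In Step 4, by linearity we may assume that $f$ is supported at a single point $r>t$. Take the $g_j$ supported at $r-t$, and put $h=\sum_jx_jg_j$. Then (6) gives $\|q_nf-q_nh\|<\varepsilon$ directly. The direct sum over all $b\neq 0$ is again faithful and nondegenerate. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

**Why no Baire argument is needed.** Hirshberg [H] constructs strictly continuous states $\nu_n$ on the algebras of adjointable operators on $E_n$, with $\nu_{n+1}(T\otimes1)=\nu_n(T)$. He shows by example that a given state need not have a strictly continuous extension to the next level, and he uses Baire's theorem to find states that extend indefinitely. Our lemma chooses the vectors first and the functionals afterwards. The positive functionals

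$$
\nu_n(T)=\varphi_n(\langle y_1\cdots y_n,\,T\,y_1\cdots y_n\rangle)
$$

are compatible by (3). They are strictly continuous because $T$ is applied to a single fixed vector.

**Other index semigroups.** Apart from translation invariance of the measure, the proof depends on the fact that repeated translation by $1$ moves any compact set into $(t,\infty)$. It therefore also gives the following.

**Corollary.**

*(a) (Hirshberg [H], Skeide [S09].) If $X$ is a faithful correspondence over $B$, the product system $(X^{\otimes n})_{n\in\mathbb N_0}$ has a faithful nondegenerate representation.*

*(b) The theorem remains true if $[0,\infty)$ is replaced, in all the definitions, by a closed convex cone $P\subset\mathbb R^d$ with nonempty interior.*

*Proof.* (a) Use the proof for systems without a continuous structure, with all indices restricted to integers.

(b) Let $\Omega$ be the interior of $P$, and fix $e\in\Omega$. In Sections 3 and 4, replace the time $1$ by $e$, the set $(0,\infty)$ by $\Omega$, and the condition $r>t$ by $r-t\in\Omega$. In the continuous case, use Lebesgue measure on $\mathbb R^d$.

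Since $P+\Omega\subset\Omega$, left and right multiplication preserve $V$. For compact $K$ and $t\in P$, we have $e+(K-t)/m\subset\Omega$ for large $m$, so $K+me\subset t+\Omega$. This justifies the reduction at the start of Step 4. All other steps are unchanged. ∎

For measurable product systems of Hilbert spaces, the analogue of (b) is due to Murugan and Sundar [MS]; see also [Su].
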